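# Masures of rank at least three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a thick masure (affine hovel) of irreducible type and rank at least three comes from a group. Its twin building at infinity is Moufang, the root groups act on the masure, and they form a valued root datum which determines the masure. This extends Tits' theorem on affine buildings to arbitrary Coxeter matrices. Infinite entries are allowed, although the local-to-global theory of twin buildings excludes them. The proof rests on an extension theorem for masures, which uses the directions lying outside the two Tits cones.

**Résumé.** Une masure épaisse, de type irréductible et de rang au moins trois, provient d'un groupe : son immeuble jumelé à l'infini est de Moufang, et ses groupes radiciels forment une donnée radicielle valuée qui la détermine. La matrice de Coxeter peut avoir des coefficients infinis.

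## Introduction

An irreducible affine building of dimension at least three is the building of a valued root datum [Tits-86]. The starting point of this theorem is that the spherical building at infinity is Moufang [Tits-74]. Masures replace affine buildings for Kac-Moody groups [Gaussent-Rousseau-08]. They were axiomatized in [Rousseau-11], where it is proposed (4.12) to classify them in the same way. The constructions have since been extended ([Charignon-09], [Rousseau-16], [Rousseau-17]) and the axioms simplified ([Hébert-20], [Hébert-22]). These constructions go from the group to the masure, and the theory of Hecke algebras on an abstract masure assumes that a strongly transitive group is given [Gaussent-Rousseau-14].

At infinity a masure has a twin building. If all entries of the Coxeter matrix are finite, its Moufang property follows from the extension theorem of [Tits-92] and [Mühlherr-Ronan-95]; see [Rousseau-11; 3.8]. That theorem does not apply once an entry is infinite, and twin trees can in fact be constructed freely [Ronan-Tits-99]. One could therefore expect masures of these types to be unrelated to groups. We prove the opposite, under the standing hypotheses of 1.1 and 1.2:

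*Every thick masure of irreducible type and rank at least 3 has a Moufang twin building at infinity. The root groups act on the masure and generate a strongly transitive group. They carry a valuation, and this valued root datum determines the masure* (Theorem 4.4).

The reason is that the twin building only records the two Tits cones, whereas an apartment of the masure is a whole affine space. Two non-parallel walls always meet in it. Their intersection plays the role of a residue of rank two, even when its direction lies outside the Tits cones.

In § 1 we describe a masure by its charts and collect the facts we need about retractions.

In § 2 we attach a parallel set to each subspace spanned by roots. If two apartments agree far out in a suitable direction, their parallel sets are canonically isomorphic (Proposition 2.4). For directions inside the Tits cones this is close to the façades of [Charignon-09] and to the holonomy of [Leeb-00]. The essential point here is that the direction is arbitrary.

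In § 3 we prove an extension theorem, valid in every type. An isomorphism given along one apartment extends to the whole masure as soon as it extends to the parallel sets of rank two (Theorem 3.5). It is modelled on [Tits-74; 4.1.2], and the use of simple connectivity follows [Tits-86b].

In § 4 we construct the root automorphisms, by a double projection like the one which proves Desargues' theorem in space. We deduce the main theorem, and restrictions on the Coxeter groups which admit a thick masure (Corollary 4.5).

## § 1. Masures and their charts

**1.1. The model apartment**

We use the setting of [Rousseau-11; § 1]. Thus $V$ is a real vector space of finite dimension, and $(\alpha_i)_{i\in I}$ is a free family in $V^*$. The reflections $v\mapsto v-\alpha_i(v)\alpha_i^\vee$ generate a Coxeter group $W^v$ with matrix $(m(i,j))$. The numbers $\alpha_j(\alpha_i^\vee)$ need not be integers; they vanish exactly when $m(i,j)=2$. The *rank* is $|I|$, and the type is *irreducible* if the Coxeter diagram is connected.

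We write $\Phi$ for the set of real roots and $C$ for the fundamental chamber. The vectorial chambers are the cones $\pm wC$, $w\in W^v$.

The model apartment $\mathbb A$ is the affine space $V$ with its walls, infinitely many being parallel to each $\ker\alpha$. The reflections in the walls generate a group $W$. A half-apartment is a set $D(\alpha,k)=\{\alpha+k\ge0\}$ bounded by a wall. We assume:

(P) *There is a form $\omega\in V^*$ with $\omega(\alpha_i^\vee)>0$ for all $i$.*

Then $\omega(\alpha^\vee)>0$ for every positive root $\alpha$. Condition (P) holds if the simple coroots are free. In irreducible type it can fail only for affine $W^v$.

**1.2. Masures**

A *masure* is a set $\mathcal I$ covered by apartments of type $\mathbb A$, satisfying the axioms of [Rousseau-11; 2.1] and:

(H) *The intersection of two apartments $A,B$ is a finite intersection of half-apartments of $A$, and some isomorphism from $A$ onto $B$ fixes it.*

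Property (H) is part of the definition now in use. Hébert derived it from the original axioms for apartments attached to Kac-Moody matrices, under a mild technical assumption [Hébert-22]. For other apartments we take it as an axiom. **All masures are assumed thick.** We use the following results of [Rousseau-11].

a) The sector germs are the chambers of a thick twin building $\Delta=(\Delta_+,\Delta_-)$, whose twin apartments correspond bijectively to the apartments of $\mathcal I$ (3.4, 3.7, 3.9). Any two chambers lie in an apartment, which is unique if they are opposite. A panel of $\Delta$ will be viewed as a set of chambers.

b) If $A$ contains the chamber $c$, there is a retraction $\rho_{A,c}:\mathcal I\to A$. On each apartment containing $c$ it is the isomorphism onto $A$ which fixes $c$ (2.6).

c) Every half-apartment is the intersection of two apartments (2.10).

d) Let $M$ be a wall and $P$ a panel of $\Delta$ in the direction of $M$. The apartments having a wall with the same direction as $M$ cover the product of a tree by $M$. The ends of this tree are the chambers of $P$, and these apartments correspond bijectively to the pairs of distinct ends (4.6, 4.8–4.10).

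**1.3. Charts**

A *chart* is an isomorphism $f$ from $\mathbb A$ onto an apartment. The charts of $f(\mathbb A)$ are the $fw$, $w\in W$. An *isomorphism* of masures is a bijection which maps the set of charts onto the set of charts.

Put $K(f,g)=\{v\in\mathbb A: f(v)=g(v)\}$, and suppose that this set has non-empty interior. By (H) it equals $f^{-1}(g(\mathbb A))$, and it is a finite irredundant intersection of half-apartments $D(\gamma_j,k_j)$. We call the $\gamma_j$ the *bounding roots* of $(f,g)$. A chamber common to the two images comes from the same vectorial chamber under $f$ and $g$, and all bounding roots are positive on it.

We write $f\sim_\alpha g$, and speak of a *move along $\alpha$*, if $K(f,g)$ contains some $D(\alpha,k)$. This is an equivalence relation. Two apartments are *adjacent* if their intersection is a half-apartment. From c) and d) we obtain three facts.

(T1) Let $P$ be a panel in the direction $f(\ker\alpha)$. Let $c\in P$ be different from the chamber of $P$ in $f(\mathbb A)$ on the positive side of $\alpha$. Then exactly one chart $g\sim_\alpha f$ has $c$ in its image.

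(T2) If $c$ is not in $f(\mathbb A)$, the images of the charts given by (T1) for $\alpha$ and for $-\alpha$ cover $f(\mathbb A)$.

(T3) If $r$ is the reflection in a wall parallel to $\ker\beta$, there is a chain
$$f=f_0\sim_\beta f_1\sim_{-\beta}f_2\sim_\beta f_3=fr .$$

For (T3), let $H_1,H_2$ be the two halves of $f(\mathbb A)$ along the wall, and let $H_3$ be a third half-apartment bounded by it. The successive pairs of halves are $(H_1,H_2)$, $(H_1,H_3)$, $(H_2,H_3)$, $(H_2,H_1)$.

**Lemma 1.4.** *Let $f$ be a chart and $c$ a chamber.*

*1) If $\Pi\subset\Phi$ contains one root of each pair $\pm\alpha$, a chain of moves along roots of $\Pi$ leads from $f$ to a chart whose image contains $c$.*

*2) Finitely many apartments containing $c$ cover $f(\mathbb A)$. For each $p\in f(\mathbb A)$, a chain of adjacent apartments containing $p$ leads from $f(\mathbb A)$ to one of them.*

*3) Two apartments containing $c$ are joined by a chain of adjacent apartments containing $c$. Any two charts are joined by a chain of moves.*

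**Proof.** Take a minimal gallery from $f(\mathbb A)$ to $c$. Apply (T1), respectively (T2), to its second chamber. Induction on the length gives 1) and 2).

For 3), take for $\Pi$ the roots positive on $c$, and apply 1) to the chamber opposite $c$ in the second apartment. The last assertion follows from this, 1) and (T3). ∎

For $x\in\Delta_+$ and $d\in\Delta_-$, let $\mathcal A(x,d)$ be the set of apartments containing $x$ and $d$. We give them charts which agree on a translate of $C$ representing $x$. Then $d$ corresponds to a chamber $-wC$ which does not depend on the apartment. Let $C,C_1,\dots,C_n=wC$ be a minimal gallery. The roots positive on both $x$ and $d$ are the positive roots $\beta_1,\dots,\beta_n$ of the walls which it crosses, numbered in that order.

**Lemma 1.5.** *For $B,B'\in\mathcal A(x,d)$ there is a chain $B=B_0\sim_{\beta_1}B_1\sim_{\beta_2}\dots\sim_{\beta_n}B_n=B'$ whose members all contain $B\cap B'$.*

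**Proof.** Let $x_1$ be the chamber of $B'$ in position $C_1$. By (T1) there is $B_1\sim_{\beta_1}B$ containing $x_1$, and it contains $x$ and $d$. Let $\xi$ lie in the open panel between $C$ and $C_1$. As $B_1$ and $B'$ share $x$ and $x_1$, their bounding roots are positive at $\xi$.

Let $p\in B\cap B'$. The ray $p+t\xi$, $t\ge0$, stays in $B\cap B'$, and it enters $B_1$ for large $t$. But $B\cap B_1$ is stable under translation by $\mathbb R\xi$, so $p\in B_1$. We conclude by induction on $n$, applied to $B_1,B'\in\mathcal A(x_1,d)$. ∎

**Proposition 1.6.** *Let $h$ be a chart with image $A$. Let $\rho_\pm$ be the retractions onto $A$ centred at the germs $c_\pm$ of $h(\pm C)$, and put $\theta=\omega\circ(h^{-1}\rho_--h^{-1}\rho_+)$.*

*1) For every chart $g$, the maps $F_\pm=h^{-1}\rho_\pm g$ are continuous and piecewise given by finitely many elements of $W$. The function $\theta\circ g$ is convex.*

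*2) We have $\theta(p)=0$ if and only if $p\in A$.*

**N.B.** These are variants of results of [Hébert-17] and [Hébert-22].

**Proof.** 1) By 1.4.2 and (H), finitely many walls cut $\mathbb A$ into closed cells with two properties. Each cell is mapped by $g$ into an apartment containing $c_+$, and $F_+$ agrees on it with an element of $W$.

Consider two cells meeting along a facet. Then $F_+$ maps this facet into a wall $M=\{\alpha+k=0\}$, with $\alpha$ positive. The two elements of $W$ are equal or differ by the reflection $r_M$. In the second case both cells are sent to the same side of $M$, and we claim that it is the side $\alpha+k\le0$.

Let $B,B'$ be apartments which contain $c_+$ and the images of the two cells. Their intersection is convex, and it contains $c_+$ and the image of the facet. So, near an interior point of the facet, $B$ and $B'$ coincide on the side $\alpha+k\geq 0$. If both cells were sent to this side, their images under $g$ would overlap. This proves the claim.

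As $\omega(\alpha^\vee)>0$, the function $\omega F_+$ is there the minimum of two affine functions. Hence $\omega F_+$ is concave. In the same way $\omega F_-$ is convex.

2) Clearly $\theta=0$ on $A$. Given $p$, choose a chart $g$ whose image contains $p$ and which agrees with $h$ on a sector of germ $c_+$. Then $F_+$ is the identity, and $\theta g$ vanishes on $K=K(g,h)=g^{-1}(A)$.

Take a generic point of a facet of $K$. It lies in a wall $M=\{\alpha+k=0\}$ with $\alpha$ positive. Just outside $K$, the map $F_-$ is the identity or $r_M$. In the first case the argument above, applied to $A$ and to an apartment containing $c_-$, would put these points in $g^{-1}(A)$. So $F_-=r_M$, and $\theta g=-(\alpha+k)\,\omega(\alpha^\vee)>0$ there. By convexity, $\theta g>0$ outside $K$. ∎

**Corollary 1.7.** *Let $\mathcal I'$ be a second masure of type $\mathbb A$. For each apartment $A$ of $\mathcal I$, let $\psi_A$ be an isomorphism from $A$ onto an apartment of $\mathcal I'$. Suppose that $\psi_A=\psi_B$ on $A\cap B$ whenever $A$ and $B$ are adjacent. Then the $\psi_A$ are the restrictions of a single map $\mathcal I\to\mathcal I'$.*

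**Proof.** Let $A$ and $B$ contain a chamber $c$. By 1.4.3, the chamber $c'=\psi_A(c)$ equals $\psi_B(c)$, and
$$\rho_{\psi_A(A),c'}\circ\psi_B=\psi_A\circ\rho_{A,c}\quad\text{on } B.$$

Now let $A,B$ be arbitrary and $p\in A\cap B$. Let $c_\pm$ be opposite chambers of $A$. By 1.4.2 there are apartments $B_\pm$ containing $p$ and $c_\pm$, with $\psi_{B_\pm}(p)=\psi_B(p)$. So the retractions onto $\psi_A(A)$ centred at $c'_+$ and $c'_-$ both send $\psi_B(p)$ to $\psi_A(p)$. By 1.6.2, $\psi_B(p)=\psi_A(p)$. ∎

## § 2. Parallel sets and transfers

**Definitions 2.1.** A *flat* is a subspace $E\subset V^*$ spanned by roots. Flats of dimension 1 and 2 are called *lines* and *planes*. We write $E^\perp\subset V$ for the annihilator of $E$.

Let $[f]_E$ be the set of charts obtained from $f$ by chains of moves along roots of $E$. The *parallel set* $X_E(f)$ is the union of their images. We have $X_E(fw)=X_{wE}(f)$, where $W$ acts on flats through $W^v$. For a line $L$, the set $X_L(f)$ is the product described in 1.2.d.

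An *isomorphism* $X_E(f)\to X_E(f')$ is a bijection $\psi$ such that $g\mapsto\psi g$ is a bijection from $[f]_E$ onto $[f']_E$. Here $f'$ may be a chart of another masure. Such a map preserves all the sets $K(g,h)$.

For $y\in V$, we write $f\equiv_y g$ if $K(f,g)$ contains a translate of an open cone containing $y$. Equivalently, $K(f,g)$ has non-empty interior and all bounding roots are positive at $y$. This is an equivalence relation. For fixed $f$ and $g$, the set of such $y$ is open and convex. If $f\sim_\alpha g$ and $\alpha(y)>0$, then $f\equiv_y g$.

**Proposition 2.2.** *Let $g,h\in[f]_E$ and $y\in E^\perp$. If $g(v)=h(v')$, then $g(v+y)=h(v'+y)$.*

**Proof.** We use the notation of 1.6. We claim that $F_\pm(v+ty)-ty$ is bounded for $t\in\mathbb R$, for every $v$. This is clear if $g=h$. Two charts related by a move along a root of $E$ agree on a whole line of direction $y$, and the maps $F_\pm$ are Lipschitz by 1.6.1. So the claim passes from one such chart to the other, and holds for $g$.

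The convex function $t\mapsto\theta(g(v+ty))$ is therefore bounded, hence constant. If $g(v)=h(v')$ it is zero, so the line $g(v+\mathbb Ry)$ lies in $h(\mathbb A)$. On $v+\mathbb Ry$ the map $F_+=h^{-1}g$ is affine by (H). By the claim it is $v+ty\mapsto v'+ty$. ∎

**Lemma 2.3.** *Let $f\equiv_y f'$, and let $\beta$ be a root with $\beta(y)=0$. For every $g\sim_\beta f$ there is $g'\sim_\beta f'$ with $g\equiv_y g'$.*

**Proof.** We begin with an observation. Suppose that two charts $g,g'$ are joined by a chain in which each step is $\equiv_y$ or $\sim_\beta$. Then $K(g,g')$ contains a translate of $\Gamma\cap\{\beta>0\}$, for some open cone $\Gamma\ni y$. So a bounding root which is not positive at $y$ can only be $\beta$. Hence:

(†) $g\equiv_y g'$ as soon as $\beta$ is not a bounding root. This is the case if the images share a chamber on the negative side of $\beta$, or if $g\equiv_z g'$ for some $z\in\ker\beta$.

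1) Suppose first that $f\sim_\alpha f'$ with $\alpha(y)>0$. The hyperplane $\ker\beta$ contains a vectorial panel. The root $\alpha$ has a constant non-zero sign on it. Replacing the panel by its negative if necessary, we may assume that this sign is positive. It then defines the same panel $P$ of $\Delta$ under $f$ and $f'$.

Let $c$ be the chamber of $P$ in $g(\mathbb A)$ on the negative side of $\beta$. By (T1) there is $g'\sim_\beta f'$ containing $c$, and (†) applies.

2) In general, choose $z\in\ker\beta$ which lies in no other $\ker\alpha$ and is so close to $y$ that $f\equiv_z f'$. Put $\Pi=\{\alpha:\alpha(z)>0\}\cup\{\beta\}$. Let $c$ be a chamber of $g(\mathbb A)$ on the negative side of $\beta$. By 1.4.1 there is a chain $f'=f_0,\dots,f_n$ of moves along roots of $\Pi$ with $c$ in $f_n(\mathbb A)$. By (†) at $z$, we have $f_n\equiv_z g$.

We construct charts $g_k\sim_\beta f_k$ with $g_k\equiv_z g$ by descending induction, starting from $g_n=f_n$. If the move from $f_{k-1}$ to $f_k$ is along $\beta$, take $g_{k-1}=g_k$. Otherwise apply 1) at $z$. Finally $g'=g_0$ satisfies $g'\sim_\beta f'$ and $g'\equiv_z g$. By (†) at $y$, we get $g'\equiv_y g$. ∎

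**Proposition 2.4.** *Let $E$ be a flat, and suppose that $f\equiv_y f'$ for some $y\in E^\perp$. For each $g\in[f]_E$ there is a unique $g'\in[f']_E$ with $g\equiv_y g'$. There is a unique isomorphism*
$$\tau^E_{f,f'}:X_E(f)\to X_E(f')$$
*sending each $g$ to $g'$, and it does not depend on $y$. We call it the* transfer.

**N.B.** The vector $y$ need not lie in either Tits cone. For a plane $E$ containing infinitely many roots, it cannot lie in their interiors.

**Proof.** The existence of $g'$ follows from 2.3, by induction on the number of moves. Suppose that $g',g''\in[f']_E$ satisfy $g'\equiv_y g''$. For every $v$ they agree at $v+ty$ for large $t$. By 2.2 they agree at $v$, so $g'=g''$. By symmetry, $g\mapsto g'$ is a bijection.

For $g,h\in[f]_E$ and large $t$, Proposition 2.2 gives
$$g(v)=h(v')\iff g(v+ty)=h(v'+ty)\iff g'(v+ty)=h'(v'+ty)\iff g'(v)=h'(v').$$
So $g(v)\mapsto g'(v)$ is a well-defined isomorphism.

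Fix $g$. The convex set $\{y\in E^\perp: f\equiv_y f'\}$ is partitioned by its open subsets $\{y: g\equiv_y g'\}$, for $g'\in[f']_E$. So $g'$ does not depend on $y$. ∎

**2.5. Consequences**

The transfer $\tau^E_{f,f'}$ is defined in particular if $f\sim_\alpha f'$ and $\alpha\notin E$. The following facts result from its characterization.

1) If $f\equiv_y f'\equiv_y f''$ with $y\in E^\perp$, then $\tau^E_{f',f''}\tau^E_{f,f'}=\tau^E_{f,f''}$. Also $\tau^E_{f,f}$ is the identity.

2) If $L\subset E$ and $g\in[f]_E$, the restriction of $\tau^E_{f,f'}$ to $X_L(g)$ is $\tau^L_{g,g'}$.

3) For $w\in W$ we have $\tau^E_{fw,f'w}=\tau^{wE}_{f,f'}$.

4) An isomorphism $\psi$ defined on $X_E(f)$ commutes with the transfers inside $X_E(f)$. That is, for $L\subset E$ and $g,h\in[f]_E$, we have $\psi\,\tau^L_{g,h}=\tau^L_{\psi g,\psi h}\,\psi$ whenever $\tau^L_{g,h}$ is defined.

## § 3. The extension theorem

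We consider two masures $\mathcal I$ and $\mathcal I'$ of type $\mathbb A$.

**Definition 3.1.** Let $f,f'$ be charts of $\mathcal I,\mathcal I'$. A *local isomorphism* from $f$ to $f'$ is a family of isomorphisms $\lambda_L:X_L(f)\to X_L(f')$, indexed by the lines $L$, such that:

a) $\lambda_Lf=f'$ for every $L$;

b) for every plane $E$, some isomorphism $\lambda_E:X_E(f)\to X_E(f')$ extends all the $\lambda_L$ with $L\subset E$.

Replacing $(f,f')$ by $(fw,f'w)$ only changes the indexing. So we also speak of a local isomorphism *at the apartment* $f(\mathbb A)$.

**3.2. Transport**

Let $\lambda$ be as above and let $g\sim_\alpha f$. Put $g'=\lambda_{\mathbb R\alpha}g$, so that $g'\sim_\alpha f'$. Define
$$\lambda^g_{\mathbb R\alpha}=\lambda_{\mathbb R\alpha},\qquad \lambda^g_L=\tau^L_{f',g'}\,\lambda_L\,\tau^L_{g,f}\quad(L\ne\mathbb R\alpha).$$

This is a local isomorphism from $g$ to $g'$. Indeed, for a plane $E$ not containing $\alpha$, the map $\tau^E_{f',g'}\lambda_E\tau^E_{g,f}$ is an extension by 2.5.2. For a plane $E$ containing $\alpha$, the map $\lambda_E$ itself is an extension by 2.5.4.

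We call $\lambda^g$ the *transport* of $\lambda$. By 2.5.3 it depends only on the two apartments. The reverse move gives back $\lambda$. Along a chain of moves in a plane $E$, the components indexed by the lines of $E$ remain restrictions of the same $\lambda_E$.

**Lemma 3.3.** *Transport along a closed chain of apartments is trivial in each of the following cases.*

*i) The chain comes from a chain of charts whose moves are along $\pm\alpha$, for a single root $\alpha$.*

*ii) The chain comes from a closed chain of charts whose moves are along roots of $\mathbb R_+\alpha+\mathbb R_+\beta$, for two non-proportional roots $\alpha,\beta$.*

**Proof.** i) The chain leads from $f$ to a chart $fw$. By 2.2, the linear part of $w$ fixes $\ker\alpha$, so it preserves every plane $E$ containing $\alpha$. For $L\subset E$, the transported component on $X_L(fw)=X_{wL}(f)$ is the restriction of $\lambda_E$, that is $\lambda_{wL}$. Every line lies in such a plane, except in rank one, where there is nothing to prove.

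ii) Let $E=\mathbb R\alpha+\mathbb R\beta$. The corresponding chain in $\mathcal I'$ is the image of the given one under $\lambda_E$, so it is closed. The components indexed by lines of $E$ come back unchanged.

If $L\not\subset E$, choose $z\in L^\perp$ with $\alpha(z)>0$ and $\beta(z)>0$. All charts of the chain are equivalent for $\equiv_z$, and so are all charts of its image. By 2.5.1, the transfers $\tau^L$ along each of the two chains compose to the identity. So $\lambda_L$ comes back unchanged. ∎

**Lemma 3.4.** *For $x\in\Delta_+$ and $d\in\Delta_-$, transport along any closed chain in $\mathcal A(x,d)$ is trivial.*

**Proof.** We use the notation of 1.5 and argue by induction on $n$. If $n=0$, there is only one apartment.

Otherwise fix a chamber $x_1\neq x$ in the panel of $x$ with direction $\ker\beta_1$. We have $\mathcal A(x_1,d)\subset\mathcal A(x,d)$. By (T1), each $B\in\mathcal A(x,d)$ has a unique $\bar B\sim_{\beta_1}B$ in $\mathcal A(x_1,d)$.

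Let $B,B'\in\mathcal A(x,d)$ be adjacent. Their common half-apartment contains $x$ and $d$, so its root is some $\beta_j$.

If $j=1$, then $\bar B=\bar B'$, and the closed chain $B,B',\bar B,B$ is of type i).

If $j>1$, then $\bar B\cap\bar B'$ contains a set $Q=D(\beta_1,k)\cap D(\beta_j,l)$. By 1.5, a chain in $\mathcal A(x_1,d)$ joins $\bar B'$ to $\bar B$, and all its members contain $Q$. Its non-trivial moves are along roots bounded below on $Q$, so these roots lie in $\mathbb R_+\beta_1+\mathbb R_+\beta_j$. The closed chain $B,B',\bar B',\dots,\bar B,B$ is thus of type ii).

By 3.3, every closed chain can therefore be replaced by one in $\mathcal A(x_1,d)$, and induction applies. ∎

**Theorem 3.5.** *Every local isomorphism extends to a unique isomorphism $\mathcal I\to\mathcal I'$.*

**Remark.** There is no hypothesis on the Coxeter matrix. On the other hand, condition 3.1.b concerns all planes, not only those spanned by two simple roots.

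**Proof.** By 2.5.4, an extension of $\lambda$ induces at every apartment the transport of $\lambda$. This gives uniqueness, by 1.4.3. For existence, we first show that transport does not depend on the chain.

1) Let $\mathcal L(x,d)$ be the set of families $(\lambda_B)_{B\in\mathcal A(x,d)}$ of local isomorphisms which are compatible with transport. By 1.5 and 3.4, such a family is determined by any one member, and this member can be chosen freely. So an inclusion between two sets $\mathcal A(x,d)$ gives, by restriction, a bijection between the corresponding sets $\mathcal L(x,d)$.

Let $R$ be a spherical residue of $\Delta_+$. It has a unique chamber $x^*=\mathrm{proj}_R\,d$ at maximal codistance from $d$. Every twin apartment which meets $R$ and contains $d$ contains $x^*$ [Abramenko-Brown-08; 5.8]. Thus
$$\mathcal A(x,d)\subset\mathcal A(x^*,d)\qquad\text{for all }x\in R. \tag{1}$$
The same holds with the signs exchanged.

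Taking panels for $R$, we obtain bijections between the sets $\mathcal L(x,d)$ attached to adjacent chambers of the building $\Delta_+\times\Delta_-$. They define a covering of this chamber system. Buildings are simply 2-connected [Ronan-89; 4.3]. So this covering is trivial provided it is trivial over each spherical residue of rank two.

2) Over a residue $R\times\{d\}$ this follows from (1), and similarly over $\{x\}\times R$. There remain the residues $P\times Q$, where $P\subset\Delta_+$ and $Q\subset\Delta_-$ are panels. Let $A$ be an apartment meeting both.

Suppose first that $P$ and $Q$ have different wall directions in $A$. Let $x^*\in P$ be the chamber of $A$ on the same side of the wall of $P$ as $Q$. Define $d^*\in Q$ symmetrically. For $x\in P$, (T1) gives an apartment containing $x$, $x^*$ and the two chambers of $Q$ in $A$. In it, $x$ and $x^*$ lie on the same side of the wall of $Q$. Hence $\mathrm{proj}_Q\,x=d^*$, and in the same way $\mathrm{proj}_P\,d=x^*$ for all $d\in Q$. So all the sets $\mathcal A(x,d)$ lie in $\mathcal A(x^*,d^*)$, and the covering is trivial over $P\times Q$.

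Suppose now that $P$ and $Q$ have the same wall direction. Let $\mathcal B$ be the set of apartments having a wall with this direction. By 3.3.i, a local isomorphism at $A$ extends to a compatible family over $\mathcal B$. For $(x,d)\in P\times Q$, the set $\mathcal B\cap\mathcal A(x,d)$ is non-empty, by (T1) applied to $P$ and then to $Q$. Its members are pairwise adjacent, since they share the end $x$. So the family defines an element of each $\mathcal L(x,d)$, and these elements are compatible with the inclusions (1). Again the covering is trivial over $P\times Q$.

3) The given $\lambda$ thus extends to a section of the covering. For an apartment $B$, the resulting local isomorphism $\lambda_B$ does not depend on the pair $(x,d)$ chosen in $B$, because any two such pairs are joined by a gallery in $B$. Two adjacent apartments share a pair $(x,d)$, so their local isomorphisms are related by transport.

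Each $\lambda_B$ includes an isomorphism from $B$ onto an apartment of $\mathcal I'$. For adjacent apartments these agree on the intersection. By 1.7 they define a map $\mathcal I\to\mathcal I'$, which extends $\lambda$.

Apply the same construction to the inverse family $\lambda^{-1}$. Transport commutes with inversion, so the two maps are mutually inverse on every apartment. ∎

## § 4. The valued root datum

From now on $\mathcal I$ is of irreducible type and of rank at least 3.

**Lemma 4.1.** *For each root $\alpha$ there are roots $\beta,\beta_1$ such that $\alpha,\beta,\beta_1$ are linearly independent, $\alpha(\beta^\vee)\ne0$ and $\alpha(\beta_1^\vee)\ne0$.*

**Proof.** Let $E$ be the span of $S=\{\beta\in\Phi:\alpha(\beta^\vee)\ne0\}$. A reflection in a root of $S$ preserves $E$. A reflection in any other root fixes $\alpha$, hence preserves $S$. So $E$ is stable under $W^v$. It contains $\alpha$, hence a simple root, hence all simple roots by irreducibility. Thus $\dim E\ge3$. ∎

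**Proposition 4.2.** *Let $f\sim_\alpha f'$. There is an automorphism $u$ of $\mathcal I$ with $uf=f'$ which restricts to $\tau^L_{f,f'}$ on $X_L(f)$, for every line $L\ne\mathbb R\alpha$.*

**Proof.** By 3.5 it suffices to complete the maps $\lambda_L=\tau^L_{f,f'}$ to a local isomorphism. For a plane $E$ not containing $\alpha$, the transfer $\tau^E_{f,f'}$ is the required extension. We must define $\lambda_{\mathbb R\alpha}$ and treat the planes containing $\alpha$.

1) Let $\beta\ne\pm\alpha$ be a root with $\alpha(\beta^\vee)\ne0$. Choose a chain $f=f_0,f_1,f_2,f_3=fr$ as in (T3), and put $f'_k=\tau^{\mathbb R\beta}_{f,f'}f_k$. This is a chain of the same kind from $f'$ to $f'r$. For a flat $E$ not containing $\beta$, the transfers along the two chains compose to isomorphisms
$$n_E:X_E(f)\to X_E(fr),\qquad n'_E:X_E(f')\to X_E(f'r).$$

The charts $fr$ and $f'r$ are related by a move along $\alpha'=\alpha-\alpha(\beta^\vee)\beta$. If $E$ contains neither $\beta$ nor $\alpha'$, we may therefore put
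$$u^\beta_E=(n'_E)^{-1}\,\tau^E_{fr,f'r}\,n_E:\ X_E(f)\to X_E(f').$$
This isomorphism sends $f$ to $f'$. By 2.5.2 it restricts to $u^\beta_L$ for each line $L\subset E$.

2) Let $L$ be a line other than $\mathbb R\beta$ and $\mathbb R\alpha'$, and put $E'=L+\mathbb R\beta$. We claim:

(∗) *If an isomorphism $\psi:X_{E'}(f)\to X_{E'}(f')$ restricts to the transfer from $f$ to $f'$ on $X_{\mathbb R\beta}(f)$ and on $X_{rL}(f)$, then it restricts to $u^\beta_L$ on $X_L(f)$.*

Indeed $\psi f_k=f'_k$, so $\psi\,n_L=n'_L\,\psi$ by 2.5.4. Moreover $\psi=\tau^L_{fr,f'r}$ on $X_L(fr)=X_{rL}(f)$, by 2.5.3. This proves (∗).

3) Let $E$ be a plane which contains $\alpha$ but not $\beta$. It does not contain $\alpha'$, so $u^\beta_E$ is defined. If $L\subset E$ and $L\neq\mathbb R\alpha$, then $\alpha\notin E'=L+\mathbb R\beta$. Applying (∗) to $\psi=\tau^{E'}_{f,f'}$ gives $u^\beta_L=\tau^L_{f,f'}$. So $u^\beta_E$ extends $\lambda_L$ for every line $L\ne\mathbb R\alpha$ of $E$.

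4) Take $\beta,\beta_1$ as in 4.1, and let $E=\mathbb R\alpha+\mathbb R\beta$. By 3) applied to $\beta_1$, the map $u^{\beta_1}_E$ restricts to the transfer on $X_{\mathbb R\beta}(f)$ and on $X_{\mathbb R\alpha'}(f)$. So (∗), with $L=\mathbb R\alpha$, gives
$$u^{\beta_1}_{\mathbb R\alpha}=u^\beta_{\mathbb R\alpha}.$$
We take this map as $\lambda_{\mathbb R\alpha}$. A plane containing $\alpha$ omits $\beta$ or $\beta_1$, so $u_E^\beta$ or $u_E^{\beta_1}$ is the required extension. ∎

**4.3. Root groups**

Fix a chart $f$, with image $A$. A panel of $A$ at infinity is *interior to $\alpha$* if $\alpha$ is positive on it. The *root group* $U^\infty_\alpha$ consists of the automorphisms of $\Delta$ which fix all chambers of all panels interior to $\alpha$. The twin building is *Moufang* if each $U_\alpha^\infty$ is transitive on the twin apartments containing the twin root $\alpha$.

We use the following facts, valid in irreducible type ([Tits-92], [Abramenko-Brown-08; chap. 8]).

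- The group $U_\alpha^\infty$ acts freely on the twin apartments containing $\alpha$.
- If $\Delta$ is Moufang, its root groups form a root group datum, and its spherical residues of rank two are Moufang polygons.
- In that case, with the notation of 1.5, $[U^\infty_{\beta_i},U^\infty_{\beta_j}]\subset U^\infty_{\beta_{i+1}}\cdots U^\infty_{\beta_{j-1}}$ for $i<j$.

Let $U_\alpha$ be the group of automorphisms $u$ of $\mathcal I$ which satisfy $uf\sim_\alpha f$ and induce an element of $U^\infty_\alpha$. Define $\varphi_\alpha(u)\in\mathbb R\cup\{\infty\}$ by
$$K(f,uf)=D(\alpha,\varphi_\alpha(u)),$$
with $D(\alpha,\infty)=\mathbb A$. Put $U_{\alpha,k}=\{u\in U_\alpha:\varphi_\alpha(u)\ge k\}$, and let $G$ be the group generated by the $U_\alpha$.

A pair of roots is *prenilpotent* if both are positive on some chamber of $\Delta_+$ and on some chamber of $\Delta_-$.

**Theorem 4.4.** *Let $\mathcal I$ be a thick masure of irreducible type and of rank at least 3.*

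*1) The twin building $\Delta$ is Moufang, and $U_\alpha\to U^\infty_\alpha$ is an isomorphism for every root $\alpha$.*

*2) The group $G$ is transitive on the charts. In particular, every isomorphism between two apartments is induced by an element of $G$.*

*3) The $U_\alpha$ form a root group datum in $G$, and $(\varphi_\alpha)$ is a valuation of it, in the following sense.*

*(V1) Each $\varphi_\alpha$ takes infinitely many values. The $U_{\alpha,k}$ are subgroups, and $U_{\alpha,\infty}=\{1\}$.*

*(V2) Let $u\in U_\alpha$ with $\varphi_\alpha(u)=k<\infty$. There are $u',u''\in U_{-\alpha}$, both of valuation $-k$, such that $m(u)=u'uu''$ conjugates each $U_{\beta,l}$ onto $U_{r_\alpha\beta,\;l-k\beta(\alpha^\vee)}$.*

*(V3) If $\{\alpha,\beta\}$ is prenilpotent and $\alpha\neq\beta$, then $[U_{\alpha,k},U_{\beta,l}]$ lies in the group generated by the $U_{p\alpha+q\beta,\;pk+ql}$, where $p,q>0$ and $p\alpha+q\beta\in\Phi$.*

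*4) Let $(\mathcal I',f')$ be a second masure of type $\mathbb A$ with a chart. Every isomorphism $\sigma:G\to G'$ which respects the root groups and their valuations is induced by a unique isomorphism $\mathcal I\to\mathcal I'$ sending $f$ to $f'$.*

**Proof.** We first note a consequence of 1.4.3:

(‡) An automorphism which is trivial on $\Delta$ and fixes a sector pointwise is the identity.

Indeed it stabilizes every apartment. If it fixes one apartment pointwise, it therefore fixes the adjacent ones pointwise.

1) Let $f'\sim_\alpha f$, and let $u$ be given by 4.2. Let $P$ be a panel interior to $\alpha$, with direction $\ker\gamma$, and let $z$ be a point of the corresponding vectorial panel. Each chamber $c\in P$ lies in the image of some $g\in[f]_{\mathbb R\gamma}$, in a position adjacent to that vectorial panel. As $ug\equiv_z g$, the bounding roots of $(g,ug)$ are positive on this position. So $u$ fixes $c$, and $u\in U_\alpha$.

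Thus $U_\alpha$ is transitive on the charts $f'\sim_\alpha f$, hence on the twin apartments containing $\alpha$. So $\Delta$ is Moufang. The map $U_\alpha\to U_\alpha^\infty$ is surjective because $U^\infty_\alpha$ acts freely, and injective by (‡).

2) By 1), the orbit $Gf$ is stable under moves. Apply 1.4.3.

3) Property (V1) follows from 1) and 1.2.c.

For (V2), let $M$ be the wall bounding $f(D(\alpha,k))$. Let $H_1=f(D(\alpha,k))$ and $H_2$ be the two halves of $A$ along $M$. The half-apartments $uH_2$ and $u^{-1}H_2$ meet $A$ exactly in $M$. By 1), there are $u',u''\in U_{-\alpha}$ fixing $H_2$ with $u'(uH_2)=H_1$ and $u''H_1=u^{-1}H_2$. They have valuation $-k$. The element $m(u)$ fixes $M$ and exchanges $H_1$ and $H_2$, so it induces on $A$ the reflection in $M$. This reflection sends $D(\beta,l)$ to $D(r_\alpha\beta,\,l-k\beta(\alpha^\vee))$, which gives (V2).

For (V3), choose chambers $x\in\Delta_+$ and $d\in\Delta_-$ of $A$ on which $\alpha$ and $\beta$ are positive, and use the notation of 1.5. Let $c$ be the commutator of an element of $U_{\alpha,k}$ and an element of $U_{\beta,l}$. By 4.3 and (‡),
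$$c=u_1\cdots u_n,\qquad u_i\in U_{\beta_i},$$
with $u_i=1$ if $\beta_i\in\{\alpha,\beta\}$.

The element $c$ fixes $Q=f(D(\alpha,k)\cap D(\beta,l))$ pointwise. The factors $u_2,\dots,u_n$ fix the chamber of $A$ in position $C_1$. So $u_1A$ is the apartment $B_1$ constructed in 1.5 for the pair $(A,cA)$. It contains $Q$, hence $u_1$ fixes $Q$. By induction every $u_i$ fixes $Q$. For $u_i\ne1$, the resulting inclusion
$$D(\alpha,k)\cap D(\beta,l)\subset D(\beta_i,\varphi_{\beta_i}(u_i))$$
means that $\beta_i=p\alpha+q\beta$ and $\varphi_{\beta_i}(u_i)\ge pk+ql$, with $p,q\geq0$. As $\beta_i\ne\alpha,\beta$, we have $p,q>0$.

Let $N$ be generated by the $m(u)$, and let $Z\subset N$ be the subgroup acting on $A$ by translations. Let $U^\pm$ be generated by the $U_\alpha$ with $\pm\alpha$ positive. The group $Z$ normalizes each $U_\alpha$, and $m(u)Z=m(v)Z$ for $u,v\in U_\alpha\setminus\{1\}$. An element of $ZU^+\cap U^-$ is trivial on $\Delta$, because the $U_\alpha^\infty$ form a root group datum. It fixes a sector pointwise, so it is trivial by (‡). Together with (V2) and (V3), these are the axioms of a root group datum.

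4) By the theory of root group data, $N$ is the stabilizer of $A$ in $G$. The element $m(u)$ is the only element of $U_{-\alpha}uU_{-\alpha}$ which exchanges $U_\alpha$ and $U_{-\alpha}$ by conjugation, so $\sigma(m(u))=m(\sigma(u))$. It acts on $A$ as the reflection in the wall $\{\alpha+\varphi_\alpha(u)=0\}$. Hence $\sigma$ maps $N$ onto $N'$ compatibly with the two actions on $\mathbb A$.

By 2), the formula $gf(v)\mapsto\sigma(g)f'(v)$ therefore defines an isomorphism on each apartment of $\mathcal I$. Two adjacent apartments have the form $gA$ and $guA$ with $u\in U_\alpha$. The two isomorphisms agree on their intersection, because $\sigma$ preserves $\varphi_\alpha$. Corollary 1.7, applied to $\sigma$ and $\sigma^{-1}$, gives the required isomorphism. It is unique by 2). ∎

**Corollary 4.5.** *If there is a thick masure of irreducible type $W^v$ and rank at least 3, then all $m(i,j)$, $i\ne j$, belong to $\{2,3,4,6,8,\infty\}$. In particular, an irreducible Coxeter system of rank at least 3 with no entry 8 is the type of a thick masure if and only if it is the Weyl group of a Kac-Moody matrix.*

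**N.B.** The restriction on the entries was known for those lying in a connected subdiagram with three vertices and no infinite entry [Rousseau-11; 3.8].

**Proof.** A Moufang $m$-gon with $m\ge3$ has $m\in\{3,4,6,8\}$ [Tits-Weiss-02; 17.1]. Conversely, a Coxeter matrix whose off-diagonal entries lie in $\{2,3,4,6,\infty\}$ comes from a Kac-Moody matrix. Choose a realization with free simple roots and coroots. The corresponding split group over a valued field has a thick masure [Rousseau-16], which satisfies (H) [Hébert-22]. ∎

**Remarks 4.6.** 1) For masures of irreducible type and rank at least 3, the existence of a strongly transitive group, assumed in [Gaussent-Rousseau-14], is now a consequence of the axioms.

2) Property (V3) only involves roots of the plane spanned by $\alpha$ and $\beta$. The axioms of a general root group datum do not impose this.

3) The bound on the rank cannot be lowered, because of the exotic affine buildings of dimension two ([Ronan-86], [Berenstein-Kapovich-12]). We do not treat the infinite dihedral type. Nor do we determine which valued root data have a masure, a question raised in [Charignon-09; 5.6].

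## References

Peter Abramenko and Kenneth S. Brown
[08] *Buildings: theory and applications*, Graduate Texts in Math. **248** (Springer, 2008).

Arkady Berenstein and Michael Kapovich
[12] Affine buildings for dihedral groups, *Geom. Dedicata* **156** (2012), 171–207.

Cyril Charignon
[09] Structures immobilières pour un groupe de Kac-Moody sur un corps local, arXiv:0912.0442.

Stéphane Gaussent and Guy Rousseau
[08] Kac-Moody groups, hovels and Littelmann paths, *Ann. Inst. Fourier* **58** (2008), 2605–2657.
[14] Spherical Hecke algebras for Kac-Moody groups over local fields, *Ann. of Math.* **180** (2014), 1051–1087.

Auguste Hébert
[17] Gindikin-Karpelevich finiteness for Kac-Moody groups over local fields, *Int. Math. Res. Not.* (2017); arXiv:1512.07556.
[20] A new axiomatic for masures, *Canad. J. Math.* **72** (2020); arXiv:1710.09272.
[22] A new axiomatic for masures II, *Adv. Geom.* **22** (2022); arXiv:2101.05485.

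Bernhard Leeb
[00] *A characterization of irreducible symmetric spaces and Euclidean buildings of higher rank by their asymptotic geometry*, Bonner Math. Schriften **326** (2000).

Bernhard Mühlherr and Mark Ronan
[95] Local to global structure in twin buildings, *Invent. Math.* **122** (1995), 71–81.

Mark Ronan
[86] A construction of buildings with no rank 3 residues of spherical type, Lecture Notes in Math. **1181** (1986), 242–248.
[89] *Lectures on buildings* (Academic Press, 1989).

Mark Ronan and Jacques Tits
[99] Twin trees II. Local structure and a universal construction, *Israel J. Math.* **109** (1999), 349–377.

Guy Rousseau
[11] Masures affines, *Pure Appl. Math. Q.* **7** (2011), 859–921. Numbers refer to the preprint of October 2008.
[16] Groupes de Kac-Moody déployés sur un corps local II. Masures ordonnées, *Bull. Soc. Math. France* **144** (2016), 613–692.
[17] Almost split Kac-Moody groups over ultrametric fields, *Groups Geom. Dyn.* **11** (2017), 891–975.

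Jacques Tits
[74] *Buildings of spherical type and finite BN-pairs*, Lecture Notes in Math. **386** (1974).
[86] Immeubles de type affine, Lecture Notes in Math. **1181** (1986), 159–190.
[86b] Ensembles ordonnés, immeubles et sommes amalgamées, *Bull. Soc. Math. Belg.* **38** (1986), 367–387.
[92] Twin buildings and groups of Kac-Moody type, London Math. Soc. Lecture Note Ser. **165** (1992), 249–286.

Jacques Tits and Richard M. Weiss
[02] *Moufang polygons* (Springer, 2002).
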